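\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thml}{Theorem}
\renewcommand{\thethml}{\Alph{thml}}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Short proofs in a fixed conformal class]{Short proofs of restrictions and flexibility\\ in a fixed conformal class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Barthelm\'e and Erchenko studied the nonpositively curved metrics of given area in a conformal class on a closed surface. They bounded the conformal factor from above and the lengths of certain curves from below, and showed that the metric entropy can be small while the bottom of the $L^2$-spectrum is not. We give short proofs of these three theorems. For the entropy, we replace the smoothing of cone points and the study of orbits near them by one integral inequality. It shows that the entropy of $(|\omega|^2+t\sigma)/(1+t)$ tends to $0$ with $t$, for any hyperbolic metric $\sigma$ and any normalized holomorphic $1$-form $\omega$.
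\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed connected orientable surface of genus at least $2$, and let $\sigma$ be a metric on $M$ of curvature $-1$ and area $A$. Write $[\sigma]_A^{\leqslant}$ (resp.\ $[\sigma]_A^{<}$) for the set of smooth metrics $g=e^{2u}\sigma$ of area $A$ and nonpositive (resp.\ negative) curvature. In \cite{BE1}, Barthelm\'e and Erchenko asked which geometric and dynamical invariants are constrained on these sets, and which remain flexible.

Two older inequalities motivate the question. For $g\in[\sigma]_A^{<}$, Katok \cite{K} proved that the entropy $h_\mu(g)$ of the geodesic flow with respect to the Liouville measure satisfies
\begin{equation}\label{eq_Katok}
h_\mu(g)\leqslant \frac1A\int_M e^u\,dv_\sigma\leqslant 1 .
\end{equation}
Also, the bottom $\wt\lambda_1(g)$ of the $L^2$-spectrum of the universal cover is controlled by the topological entropy: $4\wt\lambda_1(g)\leqslant h_{top}(g)^2$ (see \cite{L}). One may then ask how small $h_\mu$ can be, and whether it too controls $\wt\lambda_1$.

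The answers in \cite{BE1} are stated as three main theorems, A, B and C. The purpose of this note is to prove all three by shorter arguments. We keep their lettering. The first is the basic restriction, which we obtain with the same constant as in \cite{BE1}.

\begin{thml}[Theorem \ref{thm_upper}]\label{thmA}
Let $r$ be the injectivity radius of $\sigma$. Every $g=e^{2u}\sigma\in[\sigma]_A^{\leqslant}$ satisfies
\[
e^{2u}\leqslant C:=\frac{A}{4\pi\tanh^2(r/2)} .
\]
\end{thml}

Bounds on the diameter and on the Laplace spectrum follow (Corollary \ref{cor_spectrum}). The proof in \cite{BE1} averages $u$ over hyperbolic circles about a maximum, integrates a differential inequality, applies Jensen's inequality and integrates again. In a conformal coordinate, all of this reduces to one use of the mean value inequality. The underlying fact, that the area density of a nonpositively curved metric is subharmonic, is classical and goes back to Beckenbach and Rad\'o \cite{BR}.

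The largest simplification concerns the flexibility theorem.

\begin{thml}[Theorem \ref{thm_entropy} and Corollary \ref{cor_entropy}]\label{thmB}
For every $\sigma$, we have $\inf\{h_\mu(g)\mid g\in[\sigma]_A^{<}\}=0$. Moreover, given $\eps>0$ and a continuous function $\Psi\colon\R\to[0,\infty)$ with $\Psi(0)=0$, there is $g\in[\sigma]_A^{<}$ such that
\[
0<h_\mu(g)<\eps\quad\text{and}\quad \Psi(h_\mu(g))<\wt\lambda_1(g).
\]
\end{thml}

This contains Theorems B and 3.1 of \cite{BE1}, where the conformal class is only confined to a compact subset of Teichm\"uller space. (Other values of the area are reached by scaling.) The proof there uses the smoothed polyhedral metrics of Erchenko and Katok \cite{EK}, whose entropy is estimated in \cite{EK} by following the visits of orbits to the vertices. It then controls the conformal classes through a diameter bound for metrics without conjugate points. The statement for every $\sigma$ was conjectured in \cite{BE1} and proved in \cite{BE2}, by means of a procedure for smoothing a cone point within a conformal class.

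We use none of these constructions. Our metrics are given by a formula, and their entropy is estimated by the inequality
\begin{equation}\label{eq_intro}
h_\mu(g)^2\leqslant \frac a4+\left(\frac1A\int_M |K_g|\,e^{4u}\,dv_\sigma\right)^{a},\qquad g=e^{2u}\sigma\in[\sigma]_A^{<},\quad 0<a\leqslant1 .
\end{equation}
Its proof is a variant of Hopf's method \cite{H} of integrating the Riccati equation. Bialy \cite{B} weighted that equation by a function of the conformal factor, in order to bound the measure of the set of geodesics without conjugate points on a torus. Completing the square against a Riccati solution is also standard in integral geometry (see, for instance, \cite{PSU}). We have not found \eqref{eq_intro}, or this way of making the entropy small, in the literature.

The last theorem is a restriction on lengths.

\begin{thml}[Theorem \ref{thm_length}]\label{thmC}
There is $c=c(\sigma)>0$ such that, for every $g\in[\sigma]_A^{\leqslant}$, every noncontractible closed curve has $g$-length at least $c$.
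\end{thml}

Theorem C of \cite{BE1} is the case of closed $\sigma$-geodesics of bounded length. The general case was proved in \cite{BE2}, by estimating moduli of annuli in the neighborhoods of a shortest geodesic. Our proof writes $u$ as the potential of the curvature, as in Reshetnyak's theory \cite{R}, and uses Beurling's device of circular projection (see \cite{Ah}).

Thus the three statements are known, and our contribution lies in the proofs. No result of \cite{BE1,BE2,EK} is used. Beyond textbook material, we rely on the Green function of a closed surface for Theorem \ref{thmC} and on Pesin's formula for Theorem \ref{thmB}. Both are stated where they are needed.

Our notation is as follows. The Laplacian $\Delta=\operatorname{div}\operatorname{grad}$, the gradient $\nabla$, its norm, and the distance $d$ are those of $\sigma$ unless a subscript says otherwise. We write $l_g$ for $g$-length, $D$ for the diameter of $\sigma$, and $\av{\varphi}=\frac1A\int_M\varphi\,dv_\sigma$. For $g=e^{2u}\sigma$ with Gaussian curvature $K_g$, we set
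\[
\kappa:=-K_g\,e^{2u}=1+\Delta u .
\]
If $g\in[\sigma]_A^{\leqslant}$, then
\begin{equation}\label{eq_basic}
\kappa\geqslant0,\qquad \av{\kappa}=1,\qquad \av{e^{2u}}=1 .
\end{equation}

\section{Restrictions in a fixed conformal class}

Both proofs in this section are elementary potential theory. The upper bound is local and comes from subharmonicity. The lower bound holds because the singularity of the Green function is integrable along a segment.

\subsection{The conformal factor from above}

\begin{thm}\label{thm_upper}
If $g=e^{2u}\sigma\in[\sigma]_A^{\leqslant}$, then $e^{2u}\leqslant C=A/(4\pi\tanh^2(r/2))$ on $M$.
\end{thm}

\begin{proof}
Fix $x\in M$. Cover $(M,\sigma)$ by the unit disc with the metric $4|dz|^2/(1-|z|^2)^2$, so that $0$ lies over $x$. The covering map is injective on $\{|z|<\rho\}$, where $\rho=\tanh(r/2)$. Write the lift of $g$ as $e^{2v}|dz|^2$. Its curvature is $-e^{-2v}(\partial_1^2+\partial_2^2)v\leqslant0$, so $v$ is subharmonic, and hence so is $e^{2v}$. The mean value inequality, for Lebesgue measure, gives
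\[
4\pi\rho^2e^{2u(x)}=\pi\rho^2e^{2v(0)}\leqslant\int_{|z|<\rho}e^{2v}\leqslant A. \qedhere
\]
\end{proof}

\begin{cor}\label{cor_spectrum}
Every $g\in[\sigma]_A^{\leqslant}$ satisfies $\diam(M,g)\leqslant\sqrt C\,D$ and $\wt\lambda_1(g)\geqslant 1/(4C)$, and its Laplace eigenvalues satisfy $\lambda_j(g)\geqslant\lambda_j(\sigma)/C$ for all $j$.
\end{cor}

\begin{proof}
We have $g\leqslant C\sigma$, which bounds the diameter. The Dirichlet integral is conformally invariant and $dv_g\leqslant C\,dv_\sigma$. So, on $M$ and on its universal cover, each Rayleigh quotient for $g$ is at least $1/C$ times the one for $\sigma$. Now use the min-max principle and $\wt\lambda_1(\sigma)=1/4$.
\end{proof}

\subsection{Lengths of curves from below}

We recall the Green function of $(M,\sigma)$, normalized to be nonnegative \cite[Theorem 4.13]{Au}. There are constants $b,k>0$ and functions $G_x$, $x\in M$, such that, for every smooth $\varphi$,
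\begin{equation}\label{eq_Green}
\varphi(x)=\av{\varphi}-\av{G_x\,\Delta\varphi},\qquad \av{G_x}=b,\qquad 0\leqslant G_x(y)\leqslant k\log\frac{2D}{d(x,y)} .
\end{equation}

\begin{thm}\label{thm_length}
Let $c=r\left(\frac{r}{4eD}\right)^k$ and $g\in[\sigma]_A^{\leqslant}$. Every piecewise $C^1$ path joining two points at $\sigma$-distance $r$ has $g$-length at least $c$. In particular, so does every noncontractible closed curve.
\end{thm}

\begin{proof}
By \eqref{eq_Green}, $u(x)=\av u+b-\av{G_x\kappa}$. Since $G_x\kappa\geqslant0$ and $\av{e^{2u}}=1$, we have $\av u+b\geqslant\max u\geqslant0$. Therefore
\[
u(x)\geqslant-\av{G_x\kappa}\geqslant k\av{\kappa\,\log\frac{d(x,\cdot)}{2D}} .
\]
Let $\gamma$ be a path as in the statement, starting at $p$. For $t\in[0,r]$, let $m(t)$ be the minimum of $u$ on $\{x\mid d(p,x)=t\}$. For $x$ in this set, $d(x,y)\geqslant|t-d(p,y)|$, so
\[
m(t)\geqslant k\av{\kappa\,\log\frac{|t-d(p,\cdot)|}{2D}} .
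\]
The integral $\int_0^r\log|t-s|\,dt$ is smallest for $s=r/2$, where it equals $r\log\frac r{2e}$. Fubini's theorem and \eqref{eq_basic} then give $\frac1r\int_0^rm(t)\,dt\geqslant k\log\frac r{4eD}$. The function $d(p,\cdot)$ is $1$-Lipschitz for $\sigma$ and goes from $0$ to $r$ along $\gamma$. Hence, using Jensen's inequality,
\[
l_g(\gamma)\geqslant\int_0^re^{m(t)}\,dt\geqslant r\exp\left(\frac1r\int_0^r m(t)\,dt\right)\geqslant c .
\]
Finally, open $\sigma$-balls of radius $r$ are discs, so a noncontractible closed curve through $p$ reaches distance $r$ from $p$.
\end{proof}

\begin{rem}
Cutting a closed $\sigma$-geodesic $\gamma$ into arcs of length $r$ gives $l_g(\gamma)\geqslant c\lfloor l_\sigma(\gamma)/r\rfloor$. So the bound improves as $\gamma$ gets longer, whereas the one in \cite{BE1} deteriorates.
\end{rem}

\section{Flexibility in a fixed conformal class}

Since $M$ has positive genus, the Riemann surface $(M,\sigma)$ carries a holomorphic $1$-form $\omega\neq0$. Write $|\omega|^2=f\sigma$. The function $f\geqslant0$ is smooth and has finitely many zeros. We scale $\omega$ so that $\av f=1$.

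\begin{thm}\label{thm_entropy}
For every $t>0$, the metric
\[
g_t=\frac{f+t}{1+t}\,\sigma
\]
belongs to $[\sigma]_A^{<}$. Moreover, $h_\mu(g_t)>0$, and $h_\mu(g_t)\to0$ as $t\to0$.
\end{thm}

\begin{cor}\label{cor_entropy}
Let $\eps>0$, and let $\Psi\colon\R\to[0,\infty)$ be continuous with $\Psi(0)=0$. For all small $t$, we have $0<h_\mu(g_t)<\eps$ and $\Psi(h_\mu(g_t))<\wt\lambda_1(g_t)$.
\end{cor}

\begin{proof}
Both $h_\mu(g_t)$ and $\Psi(h_\mu(g_t))$ tend to $0$, while $\wt\lambda_1(g_t)\geqslant1/(4C)$ by Corollary \ref{cor_spectrum}.
\end{proof}

To prove Theorem \ref{thm_entropy}, we need the usual formula for the metric entropy. Let $g$ be negatively curved. Let $X$ generate its geodesic flow on the unit tangent bundle $SM$, and let $\mu$ be the Liouville probability measure. The geodesic curvature of the unstable horocycles is a positive continuous function $U$ on $SM$, differentiable along the flow, and
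\begin{equation}\label{eq_Pesin}
XU+U^2+K_g=0,\qquad h_\mu(g)=\int_{SM}U\,d\mu .
\end{equation}
These are the Riccati equation and Pesin's formula (see \cite{M}, or \cite[Section 2]{BEHM} for the stable version). In particular, $h_\mu(g)>0$. Since $\mu$ is invariant, $\int X\Phi\,d\mu=0$ whenever $\Phi$ and $X\Phi$ are continuous.

The next proposition is inequality \eqref{eq_intro}.

\begin{prop}\label{prop_inequality}
If $g=e^{2u}\sigma\in[\sigma]_A^{<}$ and $0<a\leqslant1$, then $h_\mu(g)^2\leqslant \frac a4+\av{\kappa e^{2u}}^a$.
\end{prop}

\begin{proof}
Let $w$ be a smooth function on $M$, viewed as a function on $SM$. By the Riccati equation,
\[
e^{2w}(U-Xw)^2=e^{2w}\big((Xw)^2-K_g\big)-X\big(e^{2w}U\big).
\]
As $h_\mu(g)=\int(U-Xw)\,d\mu$, the Cauchy--Schwarz inequality gives
\[
h_\mu(g)^2\leqslant\int e^{-2w}d\mu\int e^{2w}(U-Xw)^2\,d\mu=\int e^{-2w}d\mu\int e^{2w}\big((Xw)^2-K_g\big)\,d\mu .
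\]
The measure $\mu$ projects to $e^{2u}dv_\sigma/A$, and the mean of $(Xw)^2$ on a fiber is $\frac12e^{-2u}|\nabla w|^2$. Taking $w=au$, we get
\begin{equation}\label{eq_weighted}
h_\mu(g)^2\leqslant\av{e^{2(1-a)u}}\left(\av{\kappa e^{2au}}+\frac{a^2}2\av{e^{2au}|\nabla u|^2}\right).
\end{equation}
By \eqref{eq_basic} and the concavity of $s\mapsto s^{\theta}$ for $0\leqslant\theta\leqslant1$,
\[
\av{e^{2(1-a)u}}\leqslant1,\qquad\av{e^{2au}}\leqslant1,\qquad\av{\kappa e^{2au}}\leqslant\av{\kappa e^{2u}}^a .
\]
Finally, integrating by parts and using $\Delta u\geqslant-1$,
\[
2a\av{e^{2au}|\nabla u|^2}=-\av{e^{2au}\Delta u}\leqslant\av{e^{2au}}\leqslant1 .
\]
Inserting these bounds in \eqref{eq_weighted} proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_entropy}]
The area of $g_t$ is $A$ because $\av f=1$. Write $g_t=e^{2u_t}\sigma$ and $\kappa_t=1+\Delta u_t$.

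Away from the zeros of $\omega$, the metric $f\sigma=|\omega|^2$ is flat, which means that $1+\frac12\Delta\log f=0$. In terms of the smooth function $P=\Delta f+2f$, this reads $|\nabla f|^2=fP$. By continuity, this identity and the inequality $P\geqslant0$ hold on all of $M$. Hence
\[
\kappa_t=1+\frac12\Delta\log(f+t)=1+\frac{P-2f}{2(f+t)}-\frac{fP}{2(f+t)^2}=\frac t{f+t}+\frac{tP}{2(f+t)^2}>0,
\]
so $g_t$ is negatively curved. Moreover,
\[
\kappa_te^{2u_t}=\frac1{1+t}\left(t+\frac P2\cdot\frac t{f+t}\right)
\]
is at most $1+P/2$, and tends to $0$ with $t$ wherever $f>0$. By dominated convergence, $\av{\kappa_te^{2u_t}}\to0$. Proposition \ref{prop_inequality} now gives $\limsup_{t\to0}h_\mu(g_t)^2\leqslant a/4$ for every $a\in(0,1]$, so $h_\mu(g_t)\to0$.
\end{proof}

\begin{rem}
As $t\to\infty$, the metrics $g_t$ converge smoothly to $\sigma$. The metric entropy is continuous along smooth families of negatively curved metrics \cite{KW}, so $h_\mu(g_t)$ takes every value in $(0,1)$.
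\end{rem}

\begin{rem}
Inequality \eqref{eq_weighted} also gives back \eqref{eq_Katok}. Indeed, $\av{\kappa e^u}=\av{e^u}-\av{e^u|\nabla u|^2}$, so the choice $a=1/2$ yields
\[
h_\mu(g)^2\leqslant\av{e^u}\left(\av{e^u}-\tfrac78\av{e^u|\nabla u|^2}\right).
\]
\end{rem}

\end{document}
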